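\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{recalledthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ch}{\mathfrak{C}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dT}{d_{\T}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dm}{\,\mathrm{d}m}
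\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Optimal Cheeger Bounds for Phase Retrieval in RKHSs]{Optimal Cheeger Bounds for Real and Complex Phase Retrieval in Reproducing Kernel Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"uhr and Getter estimated the local stability constant $C(F)$ of phase retrieval in a reproducing kernel Hilbert space by a kernel Cheeger constant $\Ch_F$, from below over both scalar fields and from above over the reals. We prove an exact formula for $C(F)$ over both fields. In the real case it gives the optimal lower and upper bounds for $C(F)^2$ in terms of $\Ch_F$, and these differ by at most one. The same optimal bounds hold in the complex case once cuts are replaced by unimodular multipliers. We then show that this replacement is necessary, even for the Gabor transform. In every dimension there is a dense set of signals with $C(F)=\infty$ for which $\Ch_F>0$, the linearized problem is stable, and the Cheeger quotient is bounded below on all multipliers that omit an arc of given length.
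\end{abstract}

\maketitle

\noindent\textbf{\small Keywords:} {\small Phase Retrieval; Reproducing Kernel Hilbert Spaces; Cheeger Inequality; Gabor Transform; Fock Space}

\noindent\textbf{\small 2020 Mathematics Subject Classification:} {\small 42C15; 46E22; 30H20; 94A12}

\section{Introduction}\label{sec:intro}

Many detectors, such as those used in diffraction imaging, register intensities but no phases. \emph{Phase retrieval} is the task of undoing this loss. Recorded intensities are never exact, so one wants to know by how much an error in the data can be amplified. This paper determines the amplification factor at a fixed signal.

Let $(X,\Sigma,\mu)$ be a $\sigma$-finite measure space, let $\F\in\{\R,\C\}$, and let $\Hcal\subset\F^X$ be a reproducing kernel Hilbert space (RKHS) that is isometrically contained in $L^2(X)$. We write $\norm{\cdot}$ for the $L^2$-norm, $\T:=\{\alpha\in\F:|\alpha|=1\}$, and
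\[
\dT(F,G):=\min_{\alpha\in\T}\norm{F-\alpha G}.
\]
The \emph{local stability constant} $C(F)\in[1,\infty]$ of $0\neq F\in\Hcal$ is the least $C$ such that
\[
\dT(F,G)\leq C\norm{|F|-|G|}\qquad\text{for all }G\in\Hcal.
\]
For frames of infinite-dimensional spaces, $C(F)$ is unbounded \cite{CCD,AG}, and it is infinite on a dense set \cite{AAFG}. One therefore looks for a feature of the individual signal that predicts its size.

The usual candidate is connectedness. Let $K$ be the orthogonal projection onto $\Hcal$, and let $P_S$ be multiplication by $\one_S$. F\"uhr and Getter \cite{FG} introduced the \emph{kernel Cheeger constant}
\[
\Ch_F:=\inf\Bigl\{\frac{\norm{[K,P_S]F}^2}{\norm{P_SF}^2}\,:\,S\in\Sigma,\ 0<\norm{P_SF}^2\leq\tfrac12\norm{F}^2\Bigr\}\in[0,1]
\]
and proved the following. Throughout, an empty infimum is $1$, and $1/0=\infty$.

\begin{recalledthm}[{F\"uhr--Getter \cite[Theorems 3.6 and 3.10]{FG}}]
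Let $0\neq F\in\Hcal$.
\begin{itemize}
\item If $|F|$ determines $F$ up to a factor in $\T$, then $C(F)\geq\sqrt{\Ch_F^{-1}-1}$.
\item If $\F=\R$, then $C(F)\leq2\sqrt{\Ch_F^{-1}-1}+1$.
\end{itemize}
\end{recalledthm}

This leaves two questions. For small $\Ch_F$ the bounds differ by a factor of two, so what is the exact relation between the two constants? And is there an upper bound over $\C$? The principal test case for the second question is the following.

\begin{example}[Gabor transform]\label{ex:Gabor}
Let $X=\C^d$ and $\mathrm{d}\mu=\pi^{-d}e^{-|z|^2}\dm$, where $m$ is Lebesgue measure. The \emph{Fock space} $\Fock$ consists of the entire functions in $L^2(X)$. Up to a linear change of variables and a fixed zero-free factor, it is the range of the short-time Fourier transform with Gaussian window on $L^2(\R^d)$; see \cite[Section 3.4]{Gro}. This identification preserves all constants studied here, and the Gaussian signal corresponds to $F=1$. Every $F\in\Fock$ is determined by $|F|$ up to a factor in $\T$.
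\end{example}

We answer both questions. The closest earlier work, and the ideas that we take from it, are as follows.
\begin{itemize}
\item Over $\R$, the uniform stability constant of a finite frame is governed by partitions of the frame \cite{BCMN,BW}. At a fixed element of a real Banach lattice, stability is equivalent to the absence of almost disjoint decompositions; see \cite[Theorem 3]{APTW} and the reference given there. The comparison with $\Ch_F$ is due to \cite{FG}.

\item Over $\C$, upper bounds through Cheeger or Poincar\'e constants were proved with Sobolev norms on the data \cite{GR19,GR22,Rat}, or under the assumption that local measurements are already stable \cite{CDDL}. For the Gabor transform in the plain $L^2$-norm, Bertolini, de Dios Pont, Pineau, Ramos and Taylor \cite{BDPRT} showed that $C(F)<\infty$ for nonzero polynomials $F$; see also \cite{BR}.

\item The unstable signals in \cite{AAFG,APTW} are built by adding smaller and smaller pieces, farther and farther out. We use the same iteration. Their instabilities come from almost disjoint decompositions, however, and our signals have none.

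\item Expressing $\norm{|F|-|G|}$ as a minimum over unimodular multipliers is the starting point of PhaseCut \cite{WAM}, whose objective function is the numerator of our new constant. Unimodular test functions also appear in Cheeger inequalities for magnetic Laplacians \cite{LLPP}.
\end{itemize}

The paper contributes three results.
\begin{itemize}
\item \textbf{An exact formula:} Over both fields, $C(F)$ is determined explicitly by the numbers $|\ip{uF,F}|$ and $\norm{uF-K(uF)}$, where $u$ runs through the unimodular functions (Theorem~\ref{thm:exact}).

\item \textbf{Optimal two-sided bounds over both fields:} We define a \emph{phase Cheeger constant} $\Ch_F^\T$, equal to $\Ch_F$ if $\F=\R$, and prove
\[
\frac{1}{1-\sqrt{(1-2\Ch_F^\T)_+}}\leq C(F)^2\leq\frac{1}{\Ch_F^\T}.
\]
The two sides differ by at most $1$, and every pair of values allowed by these inequalities occurs (Theorem~\ref{thm:bounds}).

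\item \textbf{No complex upper bound from cuts:} For the Gabor transform there is a dense set of signals with $\Ch_F>0$ and $C(F)=\infty$. At these signals the linearized problem is stable, and the instability is invisible to multipliers that omit an arc of any fixed length (Theorem~\ref{thm:Gabor}). Thus $\Ch_F^\T$ can be replaced neither by $\Ch_F$, nor by a spectral gap, nor by its restriction to partitions with a bounded number of pieces.
\end{itemize}

\section{A Phase Cheeger Constant and the Exact Local Stability Constant}\label{sec:exact}

In this section we use only that $\Hcal$ is a closed subspace of $L^2(X)$. Let $K^\perp:=\id-K$, let $\Ucal$ be the set of measurable maps $u:X\to\T$, and let $M_u$ be multiplication by $u$. For $F\in\Hcal$ we have $[K,M_u]F=-K^\perp(uF)$.

\begin{definition}\label{def:constants}
The \emph{phase Cheeger constant} of $0\neq F\in\Hcal$ is
\begin{equation}\label{eq:phaseCheeger}
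\Ch_F^\T:=\inf_{\substack{u\in\Ucal\\ \dT(uF,F)>0}}\frac{\norm{[K,M_u]F}^2}{\dT(uF,F)^2}.
\end{equation}
For $\F=\C$ and $0<\ell<2\pi$, let $\Ch_F^{\T,\ell}$ be the same infimum over those $u$ whose range misses some open arc of length $\ell$. The \emph{kernel algebraic connectivity} of $F$ is
\[
\Al_F:=\inf\Bigl\{\frac{\norm{K^\perp(\phi F)}^2}{\norm{\phi F}^2}\,:\,\phi:X\to\R,\ 0\neq\phi F\in L^2(X),\ \ip{\phi F,F}=0\Bigr\}.
\]
\end{definition}

These constants and $C(F)$ are invariant under scaling, so we assume $\norm{F}=1$ for the rest of the section. The components of $uF$ in $\F F$, in $\Hcal\ominus\F F$ and in $\Hcal^\perp$ have the norms
\[
a_u:=|\ip{uF,F}|,\qquad b_u:=\sqrt{1-a_u^2-c_u^2},\qquad c_u:=\norm{[K,M_u]F}.
\]
Since $\dT(uF,F)^2=2(1-a_u)\geq1-a_u^2\geq c_u^2$, we have $\Ch_F^\T\in[0,1]$.

\begin{remark}\label{rm:cuts}
Let $p:=\norm{P_SF}^2\leq\frac12$ and $u=\one_{S^c}-\one_S$. Then $\dT(uF,F)^2=4p$ and $c_u^2=4\norm{[K,P_S]F}^2$. Hence
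\[
\Ch_F^\T=\Ch_F\quad\text{if }\F=\R,\qquad\Ch_F^\T\leq\Ch_F\quad\text{if }\F=\C.
\]
The test function $\phi=\one_S-p$ has $\norm{\phi F}^2=p(1-p)\geq p/2$, so $\Al_F\leq2\Ch_F$.
\end{remark}

Our first lemma makes the stability inequality homogeneous in $G$.

\begin{lemma}\label{lem:homogeneous}
Let $\kappa\in[0,1]$. Then $C(F)^{-2}\geq\kappa$ if and only if
\begin{equation}\label{eq:homogeneous}
\ip{|F|,|G|}-\kappa|\ip{F,G}|\leq(1-\kappa)\norm{G}\qquad\text{for all }G\in\Hcal.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the squares gives
\[
\norm{|F|-|G|}^2-\kappa\,\dT(F,G)^2=(1-\kappa)(1+\norm{G}^2)-2\bigl(\ip{|F|,|G|}-\kappa|\ip{F,G}|\bigr).
\]
If this is nonnegative for all unit vectors $G$, then \eqref{eq:homogeneous} follows by homogeneity. The converse follows from $1+\norm{G}^2\geq2\norm{G}$.
\end{proof}

For a fixed multiplier, the optimization over $G$ is two-dimensional.

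\begin{lemma}\label{lem:twodim}
For $u\in\Ucal$ and $\kappa\in[0,1]$,
\[
\sup_{G\in\Hcal,\ \norm{G}\leq1}\bigl(|\ip{uF,G}|-\kappa|\ip{F,G}|\bigr)=\sqrt{(a_u-\kappa)_+^2+b_u^2}.
\]
\end{lemma}

\begin{proof}
Write $G=\xi F+G'$ with $G'\perp F$, and put $x=|\xi|$ and $y=\norm{G'}$. Then $|\ip{uF,G}|\leq a_ux+b_uy$. Equality holds for a suitable phase of $\xi$ when $G'$ is a nonnegative multiple of the component of $K(uF)$ orthogonal to $F$. The supremum is therefore the maximum of $(a_u-\kappa)x+b_uy$ over $x,y\geq0$ with $x^2+y^2\leq1$.
\end{proof}

The two lemmas combine to the exact formula.

\begin{theorem}\label{thm:exact}
Let $\F\in\{\R,\C\}$ and let $F\in\Hcal$ have norm one. Then $C(F)^{-2}$ is the largest $\kappa\in[0,1]$ such that
\begin{equation}\label{eq:exact}
c_u^2+(\kappa-a_u)_+^2\geq2\kappa(1-a_u)\qquad\text{for all }u\in\Ucal.
\end{equation}
Explicitly,
\[
C(F)^{-2}=\inf_{u\in\Ucal}\Psi(u),\qquad
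\Psi(u):=\begin{cases}\dfrac{c_u^2}{2(1-a_u)}&\text{if }c_u^2<2a_u(1-a_u),\\[3mm]1-b_u&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
We have $\ip{|F|,|G|}=\max_{u\in\Ucal}|\ip{uF,G}|$. By Lemmas~\ref{lem:homogeneous} and~\ref{lem:twodim}, $C(F)^{-2}\geq\kappa$ holds if and only if
\[
(a_u-\kappa)_+^2+b_u^2\leq(1-\kappa)^2\qquad\text{for all }u\in\Ucal.
\]
Substituting $b_u^2=1-a_u^2-c_u^2$ and $(a_u-\kappa)_+^2=(a_u-\kappa)^2-(\kappa-a_u)_+^2$ gives \eqref{eq:exact}.

Now fix $u$. If $a_u=1$, then \eqref{eq:exact} holds for all $\kappa$, and $\Psi(u)=1$. If $a_u<1$, the function $\kappa\mapsto2\kappa(1-a_u)-(\kappa-a_u)_+^2$ increases strictly on $[0,1]$ from $0$ to $1-a_u^2$. It equals $2\kappa(1-a_u)$ for $\kappa\leq a_u$, and $1-a_u^2-(1-\kappa)^2$ for $\kappa\geq a_u$. So it takes the value $c_u^2$ exactly at $\kappa=\Psi(u)$.
\end{proof}

We can now describe the relation between $C(F)$ and $\Ch_F^\T$ completely.

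\begin{theorem}\label{thm:bounds}
Let $\F\in\{\R,\C\}$. Every $0\neq F\in\Hcal$ satisfies
\begin{equation}\label{eq:bounds}
\frac{1}{1-\sqrt{(1-2\Ch_F^\T)_+}}\leq C(F)^2\leq\frac{1}{\Ch_F^\T}.
\end{equation}
In particular, $C(F)<\infty$ if and only if $\Ch_F^\T>0$, and in that case
\[
0\leq\frac1{\Ch_F^\T}-C(F)^2\leq1.
\]
Over either field, every pair $(\Ch_F^\T,C(F))\in[0,1]\times[1,\infty]$ compatible with \eqref{eq:bounds} occurs on a space $X$ with at most three points, and with $\Ch_F^\T=\Ch_F$.
\end{theorem}

\begin{proof}
Put $\kappa=C(F)^{-2}$. The number $\Ch_F^\T$ satisfies \eqref{eq:exact} even without the second term on the left, so $\Ch_F^\T\leq\kappa$. Conversely, $(\kappa-a_u)_+\leq\kappa(1-a_u)$, which gives $(\kappa-a_u)_+^2\leq\kappa^2(1-a_u)$. Thus \eqref{eq:exact} implies $c_u^2\geq(2\kappa-\kappa^2)(1-a_u)$ for all $u$, and we obtain
\[
\kappa-\tfrac12\kappa^2\leq\Ch_F^\T\leq\kappa.
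\]
This is equivalent to \eqref{eq:bounds}. For $\kappa>0$ it also gives $1/\Ch_F^\T-1/\kappa\leq1/(2-\kappa)\leq1$.

For optimality, give $X=\{1,2,3\}$ the counting measure. For $p\in(0,\frac12]$ and $\gamma\in[0,1]$, consider the orthogonal unit vectors
\[
F=\bigl(\sqrt p,\sqrt{1-p},0\bigr),\qquad\nu=\bigl(\sqrt{\gamma(1-p)},-\sqrt{\gamma p},\sqrt{1-\gamma}\bigr),
\]
and let $\Hcal=\nu^\perp$. Then $1-a_u^2=p(1-p)|u(1)-u(2)|^2$ and $c_u^2=\gamma(1-a_u^2)$. The least value of $a_u$ is $1-2p$, attained when $u(1)=-u(2)$. For $a_u<1$, the quotient in \eqref{eq:phaseCheeger} is $\gamma(1+a_u)/2$, so $\Ch_F^\T=\Ch_F=\gamma(1-p)$. The two expressions for $\Psi(u)$ are $\gamma(1+a_u)/2$ and $1-\sqrt{(1-\gamma)(1-a_u^2)}$. Both are nondecreasing in $a_u$, and they agree where the cases meet. Hence $\kappa$ is the value of $\Psi$ at $a_u=1-2p$.

Given $h\in[0,1)$, let $p$ range over $(0,\min\{\frac12,1-h\}]$ and put $\gamma=h/(1-p)$, so that $\Ch_F^\T=h$. Then $\kappa$ is continuous in $p$. It equals $h$ for small $p$, and it equals $1-\sqrt{(1-2h)_+}$ at the right endpoint. So all values in between occur. The remaining pair $(1,1)$ occurs when $X$ is a single point.
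\end{proof}

In terms of the constant of \cite{FG}, this reads as follows.

\begin{corollary}\label{cor:FG}
Let $0\neq F\in\Hcal$.
\begin{enumerate}
\item[(a)] If $\F=\R$, then \eqref{eq:bounds} holds with $\Ch_F$ in place of $\Ch_F^\T$, and both bounds are optimal.
\item[(b)] If $\F=\C$, then the lower bound in \eqref{eq:bounds} holds with $\Ch_F$ in place of $\Ch_F^\T$, and it is optimal. In addition, $C(F)^2\geq1/\Al_F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apart from the last claim, this follows from Theorem~\ref{thm:bounds} and Remark~\ref{rm:cuts}. By truncation and subtraction of the mean, $\Al_F$ may be computed with bounded $\phi$. For such $\phi$ and $u=e^{it\phi}$ we have, as $t\to0$,
\[
c_u^2=t^2\norm{K^\perp(\phi F)}^2+O(|t|^3),\qquad2(1-a_u)=t^2\norm{\phi F}^2+O(|t|^3),
\]
and $(\kappa-a_u)_+^2=O(t^4)$. Now \eqref{eq:exact} gives $C(F)^{-2}\leq\Al_F$.
\end{proof}

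\begin{remark}[A phaseless formula]
The constant $\Ch_F^\T$ can be written in terms of $|F|$ and $K$ alone:
\[
\sqrt{\Ch_F^\T}=\inf_{v,v'\in\Ucal}\frac{\norm{K^\perp(v|F|)}+\norm{K^\perp(v'|F|)}}{\dT(v|F|,v'|F|)},
\]
where pairs with zero denominator are excluded. Indeed, the functions $v|F|$ are exactly the functions $uF$. The choice $v'|F|=F$ gives ``$\geq$''. The inequality $\dT(v|F|,v'|F|)\leq\dT(v|F|,F)+\dT(v'|F|,F)$ gives ``$\leq$''.
\end{remark}

\begin{remark}[Subspaces of $L^p$]
An extension to $L^p$ is suggested in \cite[Remark 3.11]{FG}. Let $E$ be any closed subspace of $L^p(X)$, $1\leq p\leq\infty$, and let $0\neq F\in E$. Define $\dT$ and $C(F)$ with the $L^p$-norm, and put $\gamma:=\inf_u\dist(uF,E)/\dT(uF,F)$. Then
\[
\gamma^{-1}-1\leq C(F)\leq\gamma^{-1}+1.
\]
For the upper bound, given $G\in E$, choose $u$ with $\norm{uF-G}_p=\norm{|F|-|G|}_p$ and use $\dT(F,G)\leq\dT(F,uF)+\norm{uF-G}_p$. For the lower bound, note that all $u\in\Ucal$ and $G\in E$ satisfy
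\[
\dT(uF,F)\leq\norm{uF-G}_p+C(F)\norm{|F|-|G|}_p\leq(1+C(F))\norm{uF-G}_p.
\]
\end{remark}

\section{Connected but Unstable Signals in the Gabor Setting}\label{sec:Gabor}

We now let $\F=\C$ and $\Hcal=\Fock$, as in Example~\ref{ex:Gabor}, and show that Corollary~\ref{cor:FG}(b) has no converse. The idea is to multiply a given signal by a factor with a zero of very high order far from the origin. Into the resulting hole we place a polynomial that is nearly constant on thin strips, with values on the line $\re t=\frac12$. Subtracting $1$ from this polynomial hardly changes its modulus, which causes instability. Its phase oscillates from strip to strip, which hides the instability from cuts.

Recall that weak convergence in $\Fock$ implies locally uniform convergence. The Weyl shifts
\[
(W_zF)(\zeta):=F(z+\zeta)\,e^{-\zeta\cdot\bar z-|z|^2/2},\qquad z\in\C^d,
\]
are unitary on $\Fock$, with $W_z^{-1}=W_{-z}$ and $W_yW_z\in\T\,W_{y+z}$. They act on the density $|F(\zeta)|^2e^{-|\zeta|^2}$ by translation, so they preserve $\norm{|F|-|G|}$.

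For $t\in\C\setminus\{0\}$ put $\sigma(t):=t/\bar t$. If $F\not\equiv0$ is meromorphic, then $\sigma(F)$ is defined almost everywhere. Let $Q:=[0,1]^{2d}\subset\C^d$, and for $g\in L^\infty(Q)$ set
\[
[g]:=\sup\Bigl\{\Bigl|\int_Qg\varphi\dm\Bigr|\,:\,\varphi:Q\to\C,\ |\varphi|\leq1,\ \operatorname{Lip}(\varphi)\leq1\Bigr\}.
\]
Then $[g]\leq\norm{g}_{L^1(Q,m)}$. By the Arzel\`a--Ascoli theorem, $[g_n]\to0$ whenever $g_n\to0$ weakly in $L^2(Q)$.

\begin{definition}
A signal $0\neq F\in\Fock$ is \emph{oscillating} if $[\sigma(W_zF)^k]\to0$ as $|z|\to\infty$, for every integer $k\geq1$. For nonzero $F,G\in\Fock$ we put
\[
\delta_k(F,G):=\sup_{z\in\C^d}\bigl[\sigma(W_zF)^k-\sigma(W_zG)^k\bigr]\leq2,\qquad\delta(F,G):=\sum_{k\geq1}2^{-k}\delta_k(F,G).
\]
\end{definition}

These local quantities control certain global integrals. For $k=1$, the integrals are Hankel forms of the kind studied in \cite{Fri,JPR}.

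\begin{lemma}\label{lem:localize}
For each $k\geq1$ there is a constant $C_k=C_k(d)$ with the following property. If $F,G,H\in\Fock$ are nonzero and $J\subset\Z^{2d}$, then
\begin{align}
\Bigl|\int_{J+Q}|H|^2\sigma(F/H)^k\dmu\Bigr|&\leq C_k\norm{H}^2\sup_{z\in J}\,[\sigma(W_zF)^k],\label{eq:loc1}\\
\Bigl|\int_{\C^d}|H|^2\bigl(\sigma(F/H)^k-\sigma(G/H)^k\bigr)\dmu\Bigr|&\leq C_k\norm{H}^2\,\delta_k(F,G).\label{eq:loc2}
\end{align}
\end{lemma}

\begin{proof}
A change of variables gives
\[
\int_{z+Q}|H|^2\sigma(F/H)^k\dmu=\int_Q\sigma(W_zF)^k\varphi_z\dm,\qquad\varphi_z:=\frac{e^{-|\zeta|^2}}{\pi^d}\,|W_zH|^2\,\sigma(W_zH)^{-k}.
\]
The function $t\mapsto|t|^2\sigma(t)^{-k}$ is $C^1$ on $\C$, with gradient $O_k(|t|)$. Let $Q^*:=[-1,2]^{2d}$. By Cauchy's estimates, $W_zH$ and its gradient are bounded on $Q$ by a constant times $\norm{P_{Q^*}W_zH}=\norm{P_{z+Q^*}H}$. So the supremum and the Lipschitz constant of $\varphi_z$ on $Q$ are $O_k(\norm{P_{z+Q^*}H}^2)$. The cubes $z+Q^*$, $z\in\Z^{2d}$, have bounded overlap, and summation over $z$ proves both estimates.
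\end{proof}

We deduce that oscillating signals are connected in a strong sense.

\begin{proposition}\label{prop:connected}
If $F$ is oscillating, then $\Al_F>0$, $\Ch_F>0$, and $\Ch_F^{\T,\ell}>0$ for every $\ell\in(0,2\pi)$.
\end{proposition}

\begin{proof}
Normalize $\norm{F}=1$ and fix $\ell$. We claim that there is $c>0$ such that
\begin{equation}\label{eq:claim}
\norm{K^\perp(\phi F)}\geq c\norm{\phi F}
\end{equation}
for every $\phi:\C^d\to\C$ with $\phi F\in L^2(X)$ that satisfies the following two conditions:
\begin{enumerate}
\item[(i)] $|\ip{\phi F,F}|^2\leq\frac12\norm{\phi F}^2$;
\item[(ii)] on $\{\phi\neq0\}$, the function $\sigma(\phi)$ misses an open arc of length $\ell$.
\end{enumerate}

The claim implies the proposition. Real $\phi$ satisfy $\sigma(\phi)=1$, so $\Al_F>0$, and hence $\Ch_F>0$ by Remark~\ref{rm:cuts}. If $u\in\Ucal$ misses an arc of length $\ell$, choose $\alpha\in\T$ with $\ip{uF,F}=a_u\alpha$ and put $\phi=u-\alpha$. Then
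\[
\norm{\phi F}^2=2(1-a_u)=\dT(uF,F)^2,\qquad|\ip{\phi F,F}|=1-a_u,\qquad\sigma(\phi)=-\alpha u.
\]
So (i) and (ii) hold, and $K^\perp(\phi F)=K^\perp(uF)$. This gives $\Ch_F^{\T,\ell}\geq c^2$.

Suppose that the claim is false. Then there are $\phi_n$ satisfying (i) and (ii), with $\norm{\phi_nF}=1$ and $\norm{\phi_nF-H_n}\to0$, where $H_n:=K(\phi_nF)$. In particular, $\norm{H_n}\to1$. After multiplying each $\phi_n$ by a unimodular constant, we may assume that all $\sigma(\phi_n)$ miss the same arc $I$. Define
\[
\Phi(\omega):=\tfrac14\dist(\omega,\T\setminus I)^2\in[0,1],\qquad\omega\in\T,
\]
and let $\Phi_0>0$ be the mean of $\Phi$ over $\T$. For nonzero $x,h\in\C$, the distance from $h$ to the line $\R x$ is $\frac12|h||\sigma(h)-\sigma(x)|$. Therefore $|\phi_nF-H_n|^2\geq|H_n|^2\Phi(\sigma(H_n/F))$ almost everywhere; this is trivial where $\phi_n=0$. It follows that
\begin{equation}\label{eq:tozero}
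\int|H_n|^2\,\Phi(\sigma(H_n/F))\dmu\longrightarrow0.
\end{equation}

Pass to a subsequence along which $H_n\to H$ weakly. By Fatou's lemma and continuity, $\sigma(H/F)\notin I$ wherever $HF\neq0$. So on $\{F\neq0\}$ the function $H/F$ omits the open set $\sigma^{-1}(I)$. If $t_0$ lies in this set, then $1/(H/F-t_0)$ is bounded and holomorphic on $\{F\neq0\}$. By Riemann's extension theorem and Liouville's theorem, it is constant. Thus $H=\beta F$ with $\beta=\lim\ip{\phi_nF,F}$, and $|\beta|^2\leq\frac12$ by (i). For every bounded measurable set $Y$ we obtain
\begin{equation}\label{eq:escape}
\lim_{n\to\infty}\int_{Y^c}|H_n|^2\dmu=1-|\beta|^2\int_Y|F|^2\dmu\geq\tfrac12.
\end{equation}

Approximate $\Phi-\Phi_0$ uniformly by trigonometric polynomials without constant term, and apply \eqref{eq:loc1} and its complex conjugate to each term. Since $F$ is oscillating, there is a finite union $Y$ of lattice cubes such that, for all $n$,
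\[
\Bigl|\int_{Y^c}|H_n|^2\bigl(\Phi(\sigma(H_n/F))-\Phi_0\bigr)\dmu\Bigr|\leq\tfrac14\Phi_0.
\]
By \eqref{eq:escape}, the integrals in \eqref{eq:tozero} then have lower limit at least $\frac14\Phi_0$. This contradiction proves \eqref{eq:claim}.
\end{proof}

It remains to construct oscillating signals that are unstable. We need two auxiliary results, which are proved in the appendix. Below, $\nabla$ is the holomorphic gradient.

Call a sequence $(E_n)$ of nonzero meromorphic functions on $\C^d$ \emph{steep} if there are a closed null set $Z$, numbers $\lambda_n\to\infty$, and a holomorphic map $v:\C^d\setminus Z\to\C^d\setminus\{0\}$ with the following property. On each compact subset of $\C^d\setminus Z$, the $E_n$ are eventually holomorphic and zero-free, and $\lambda_n^{-1}\nabla E_n/E_n\to v$ uniformly.

\begin{lemma}\label{lem:steep}
Let $(E_n)$ be steep.
\begin{enumerate}
\item[(a)] For every $k\geq1$, $\sigma(E_n)^k\to0$ weakly in $L^2(Q)$.
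\item[(b)] There are a subsequence and a measurable set $Y$ such that $|E_n|\to0$ a.e.\ on $Y$ and $|E_n|\to\infty$ a.e.\ on $Y^c$.
\end{enumerate}
\end{lemma}

The second result supplies the polynomial that goes into the hole.

\begin{lemma}\label{lem:pattern}
For $\eta>0$ and $k_0\geq1$ there are $L>0$ and a nonzero polynomial $f$, depending only on $z_1$, such that
\begin{equation}\label{eq:pattern1}
\int_{\{|z_1|<L\}}(|f|-|f-1|)^2\dmu+\mu(\{|z_1|\geq L\})<\eta
\end{equation}
and
\begin{equation}\label{eq:pattern2}
\bigl[\one_{\{\zeta\,:\,|w_1+\zeta_1|<L\}}\,\sigma(W_wf)^k\bigr]<\eta\qquad\text{for all }w\in\C^d,\ 1\leq k\leq k_0.
\end{equation}
\end{lemma}

Let $\Ecal$ be the set of nonzero finite sums $\sum_jp_j(z)e^{z\cdot\xi_j}$ with polynomials $p_j$ and $\xi_j\in\C^d$. It is dense in $\Fock$. The translates of $P\in\Ecal$ span a finite-dimensional space. Hence every sequence $(y_n)$ in $\C^d$ has a subsequence along which
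\begin{equation}\label{eq:translates}
\frac{P(y_n+\cdot)}{\max_{|\zeta|\leq1}|P(y_n+\zeta)|}\longrightarrow p\not\equiv0\qquad\text{locally uniformly.}
\end{equation}
Along this subsequence,
\begin{equation}\label{eq:loggrad}
\frac{\nabla W_{y_n}P}{W_{y_n}P}=-\overline{y_n}+O(1).
\end{equation}
Here and in \eqref{eq:gradients} below, $O(1)$ denotes a term that is eventually bounded on each compact subset of the complement of a closed null set. If $|y_n|\to\infty$, then \eqref{eq:loggrad} shows that a subsequence of $(W_{y_n}P)$ is steep. By Lemma~\ref{lem:steep}(a), every $P\in\Ecal$ is therefore oscillating.

The main step is that $C$ can be made large by a perturbation that is small both in norm and with respect to $\delta$.

\begin{proposition}\label{prop:perturb}
For $P\in\Ecal$ and $\varepsilon>0$ there is $F\in\Ecal$ with
\[
\norm{F-P}<\varepsilon,\qquad\delta(F,P)<\varepsilon,\qquad C(F)>1/\varepsilon.
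\]
\end{proposition}

\begin{proof}
Choose $k_0$ with $2^{1-k_0}<\varepsilon/2$, and $0<\eta<\min\{\varepsilon/2,\varepsilon^2\}$. Take $L$ and $f$ from Lemma~\ref{lem:pattern}. For an integer $n\geq2$ put
\[
r:=n^4,\qquad N:=n^5,\qquad x_n:=re_1\in\C^d,\qquad t_n:=\max_{|\zeta|\leq1}|P(x_n+\zeta)|,
\]
where $e_1$ is the first unit vector. Define
\begin{gather*}
R_n(z):=\Bigl(\bigl(1-\tfrac{z_1}{r}\bigr)e^{z_1/r}\Bigr)^N,\qquad\tau_n:=t_n\Bigl(-\frac{eL}{r}\Bigr)^Ne^{-r^2/2},\\
F_n:=PR_n+\tau_nW_{-x_n}f.
\end{gather*}
By \eqref{eq:translates}, we may restrict $n$ to a subsequence along which $P(x_n+\cdot)/t_n$ converges locally uniformly to some $p\not\equiv0$. We show that $F=F_n$ works for all large $n$.

\smallskip
\emph{Step 1: Convergence in norm.} For $s\in\C$ we have $|(1-s)e^s|\leq e^{|s|^2/2}$, and $(1-s)e^s=1+O(|s|^2)$ near $0$. Since $N/r^2=n^{-3}$, it follows that $|R_n(z)|\leq e^{|z|^2/16}$ and $R_n\to1$ pointwise. By dominated convergence, $PR_n\to P$ in $\Fock$. Also $\tau_n\to0$, because $t_n\leq e^{O(r)}$. Thus $F_n\to P$, and $F_n\in\Ecal$ for large $n$.

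\smallskip
\emph{Step 2: Instability.} Substituting into the definitions gives
\[
W_{x_n}F_n=\tau_n(f+g_n),\qquad g_n(\zeta):=\frac{P(x_n+\zeta)}{t_n}\Bigl(\frac{\zeta_1}{L}\Bigr)^Ne^{(n-r)\zeta_1}.
\]
Since $r=o(N)$, we have, locally uniformly,
\begin{equation}\label{eq:hole}
g_n\to0\ \text{ on }\{|\zeta_1|<L\},\qquad|g_n|\to\infty\ \text{ on }\{|\zeta_1|>L,\ p\neq0\}.
\end{equation}
Let $G_n:=F_n-\tau_nW_{-x_n}1$. Then
\[
|\tau_n|^{-2}\norm{|F_n|-|G_n|}^2=\int\bigl(|f+g_n|-|f+g_n-1|\bigr)^2\dmu.
\]
The integrand is at most $1$. By \eqref{eq:hole} and \eqref{eq:pattern1}, the upper limit of this expression is less than $\eta$. On the other hand, $\ip{F_n,W_{-x_n}1}=(W_{x_n}F_n)(0)=\tau_nf(0)\to0$. Hence
\[
\dT(F_n,G_n)\geq\dist(G_n,\C F_n)=|\tau_n|\dist(W_{-x_n}1,\C F_n)=|\tau_n|(1-o(1)).
\]
So $C(F_n)>\eta^{-1/2}>1/\varepsilon$ for large $n$.

\smallskip
\emph{Step 3: Control of the phase.} We show that $\delta_k(F_n,P)\leq\eta$ for $k\leq k_0$ and large $n$. This gives $\delta(F_n,P)\leq\eta+2^{1-k_0}<\varepsilon$ and completes the proof. Suppose instead that, for some $k\leq k_0$ and infinitely many $n$, there are $y_n\in\C^d$ with
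\begin{equation}\label{eq:bad}
\bigl[\sigma(W_{y_n}F_n)^k-\sigma(W_{y_n}P)^k\bigr]>\eta.
\end{equation}
We pass to subsequences freely. If $y_n\to y$, then $W_{y_n}F_n$ and $W_{y_n}P$ both tend to $W_yP$ pointwise, and \eqref{eq:bad} contradicts dominated convergence. So we may assume that $|y_n|\to\infty$. Then $[\sigma(W_{y_n}P)^k]\to0$, because $P$ is oscillating.

Put $w_n:=y_n-x_n$, and let $s_n$ be the first coordinate of $w_n$. Write
\[
W_{y_n}F_n=A_n+B_n,\qquad A_n:=\tau_nW_{y_n}W_{-x_n}f,\qquad B_n:=W_{y_n}(PR_n).
\]
Here $A_n$ is a nonzero multiple of $W_{w_n}f$, and $B_n/A_n=(g_n/f)(w_n+\cdot)$. Applying \eqref{eq:loggrad} to $P$ and to $f$, we find
\begin{equation}\label{eq:gradients}
\frac{\nabla B_n}{B_n}=q_ne_1-\overline{y_n}+O(1),\qquad\frac{\nabla(B_n/A_n)}{B_n/A_n}=(q_n-r)e_1+O(1),
\end{equation}
where
\[
q_n(\zeta):=\frac{\partial_1R_n}{R_n}(y_n+\zeta)=n+\frac{N}{s_n+\zeta_1}=\frac{n(y_{n,1}+\zeta_1)}{s_n+\zeta_1}.
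\]
We claim that $(B_n)$ and $(B_n/A_n)$ are both steep along a subsequence.

\emph{Case 1: $|s_n|>n^2$.} On compact sets, the two formulas for $q_n$ give $q_n=O(n^3)=o(r)$ and $q_n=O(|y_n|/n)$. So the claim holds with $\lambda_n=|y_n|$ for $(B_n)$, and with $\lambda_n=r$ for $(B_n/A_n)$.

\emph{Case 2: $|s_n|\leq n^2$.} Each expression in \eqref{eq:gradients} has the form
\[
\Lambda_nh_n(\zeta_1)e_1+\xi_n+O(1),
\]
with constant vectors $\xi_n$, numbers $\Lambda_n\to\infty$, and functions $h_n$ converging to a nonconstant function $h$. Indeed, if $s_n\to s$, take $\Lambda_n=N$ and $h(\zeta_1)=1/(s+\zeta_1)$. If $|s_n|\to\infty$, use
\[
\frac{N}{s_n+\zeta_1}=\frac{N}{s_n}-\frac{N}{s_n^2}\cdot\frac{\zeta_1}{1+\zeta_1/s_n}
\]
and take $\Lambda_n=N/|s_n|^2\geq n$; then $h$ is a unimodular multiple of $\zeta_1$. After division by $\lambda_n=\Lambda_n+|\xi_n|$, a subsequence converges to $\theta he_1+\xi$, where $\theta\geq0$ and $\theta+|\xi|=1$. This limit is nonconstant if $\theta>0$, and a nonzero constant otherwise. So it vanishes at most on a null set, and the claim follows.

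By Lemma~\ref{lem:steep}, $\sigma(B_n)^k\to0$ weakly in $L^2(Q)$. Moreover, there is a set $Y$ such that $|B_n/A_n|\to0$ a.e.\ on $Y$ and $|B_n/A_n|\to\infty$ a.e.\ on $Y^c$. Consequently,
\[
\sigma(A_n+B_n)^k-\one_Y\sigma(A_n)^k-\one_{Y^c}\sigma(B_n)^k\longrightarrow0\qquad\text{a.e.}
\]
The left-hand side of \eqref{eq:bad} therefore equals
\[
\bigl[\one_Y\sigma(W_{w_n}f)^k\bigr]+o(1).
\]
If $|w_n|\to\infty$, then $(W_{w_n}f)$ is steep along a subsequence, and this quantity tends to $0$. If $w_n\to w$, then \eqref{eq:hole} shows that $Y=\{\zeta:|w_1+\zeta_1|<L\}$ up to a null set. The quantity then tends to $[\one_Y\sigma(W_wf)^k]$, which is less than $\eta$ by \eqref{eq:pattern2}. In both cases we have contradicted \eqref{eq:bad}.
\end{proof}

Iterating this perturbation gives the main result of the section.

\begin{theorem}\label{thm:Gabor}
Let $d\geq1$.
\begin{enumerate}
\item[(a)] There is a dense set of signals $F\in\Fock$ such that $C(F)=\infty$, while
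\[
\Ch_F>0,\qquad\Al_F>0,\qquad\Ch_F^{\T,\ell}>0\quad\text{for every }\ell\in(0,2\pi).
\]
\item[(b)] For every $\varepsilon>0$, one of these signals satisfies
\[
\norm{F-1}<\varepsilon,\qquad\Al_F>\tfrac12-\varepsilon,\qquad\Ch_F>\tfrac14-\varepsilon.
\]
\end{enumerate}
In particular, no estimate $C(F)\leq\Theta(\Ch_F)$ or $C(F)\leq\Theta(\Al_F)$, with $\Theta$ finite on $(0,1]$, holds for the Gabor transform.
\end{theorem}

\begin{proof}
Proof of (a): Let $P\in\Ecal$ and $0<\rho<\norm{P}$. Each set $\{F:C(F)>j\}$ is open, since it is the union over $G\in\Fock$ of the open sets $\{F:\dT(F,G)>j\norm{|F|-|G|}\}$. Start with $F_0=P$ and $\rho_0=\rho$. By Proposition~\ref{prop:perturb}, we can choose inductively $F_j\in\Ecal$ and $0<\rho_j\leq\rho_{j-1}/2$ such that
\[
\norm{F_j-F_{j-1}}<\rho_{j-1}/2,\qquad\delta(F_j,F_{j-1})<2^{-j}\rho,
\]
and such that $C>j$ on the closed ball of radius $\rho_j$ around $F_j$. These balls are nested. So $F_j$ converges to some $F\neq0$ with $\norm{F-P}\leq\rho$ and $C(F)=\infty$.

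For each $z$ we have $\sigma(W_zF_i)\to\sigma(W_zF)$ a.e.\ as $i\to\infty$. Hence
\[
\delta(F,F_j)\leq\liminf_{i\to\infty}\delta(F_i,F_j)\leq2^{-j}\rho.
\]
Since $F_j$ is oscillating, $\limsup_{|z|\to\infty}[\sigma(W_zF)^k]\leq2^{k-j}\rho$ for all $j$ and $k$. So $F$ is oscillating, and Proposition~\ref{prop:connected} applies. The resulting signals are dense because $\Ecal$ is dense.

Proof of (b): Take $P=1$ above, so that $\norm{F-1}\leq\rho$ and $\delta_1(F,1)\leq2\rho$. Let $0\neq H\in\Fock$ be orthogonal to $F$. Then $|H(0)|=|\ip{H,1-F}|\leq\rho\norm{H}$. By the mean value property,
\[
\int|H|^2\sigma(1/H)\dmu=\int\overline H^{\,2}\dmu=\overline{H(0)}^{\,2}.
\]
Together with \eqref{eq:loc2}, this gives
\[
\int\frac{(\re(F\overline H))^2}{|F|^2}\dmu=\frac12\int|H|^2\bigl(1+\re\sigma(F/H)\bigr)\dmu\leq\frac{1+\theta}{2}\norm{H}^2,
\]
where $\theta:=2C_1\rho+\rho^2$. Now let $\phi$ be admissible in the definition of $\Al_F$, and put $H=K(\phi F)$. Then $H\perp F$, and
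\[
\norm{H}^2=\int\phi\,\re(F\overline H)\dmu\leq\sqrt{\tfrac{1+\theta}{2}}\,\norm{\phi F}\norm{H}.
\]
Hence $\norm{K^\perp(\phi F)}^2\geq\frac{1-\theta}{2}\norm{\phi F}^2$. This proves $\Al_F\geq\frac{1-\theta}{2}$, and Remark~\ref{rm:cuts} gives $\Ch_F\geq\frac{1-\theta}{4}$. It remains to take $\rho$ small.
\end{proof}

\begin{remark}
The signals in Theorem~\ref{thm:Gabor} pass three natural tests for stability.

\emph{They have no almost disjoint decomposition.} Suppose that $F=G+H$ with $G,H\in\Fock$. Put $S=\{|G|\geq|H|\}$ and $\omega=\norm{\min\{|G|,|H|\}}$. Then $\norm{P_SF-G}=\norm{P_{S^c}F-H}=\omega$, so $\norm{[K,P_S]F}\leq\omega$ and
\[
\min\{\norm{G},\norm{H}\}\leq(1+\Ch_F^{-1/2})\,\omega.
\]
Over $\R$, such an estimate characterizes local stability \cite[Theorem 3]{APTW}.

\emph{Their linearized problem is stable.} For $H\perp F$, the derivative of $t\mapsto|F+tH|$ at $0$ is $\re(H/F)|F|$. With $\phi=\im(H/F)$ we have $\ip{\phi F,F}=0$ and
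\[
\norm{\phi F}^2=\im\ip{H,K(\phi F)}\leq\sqrt{1-\Al_F}\,\norm{H}\norm{\phi F}.
\]
Therefore $\norm{\re(H/F)F}^2\geq\Al_F\norm{H}^2$. Adding these inequalities for $H$ and $iH$ shows that $\Al_F\leq\frac12$ for every nonzero $F\in\Fock$. So the constant $\frac12$ in Theorem~\ref{thm:Gabor}(b) is the best possible.

\emph{Partitions with a bounded number of pieces detect nothing.} A multiplier with at most $q\geq2$ values misses an open arc of length $2\pi/q$. Its quotient in \eqref{eq:phaseCheeger} is thus at least $\Ch_F^{\T,2\pi/q}>0$, although $\Ch_F^\T=0$ by Theorem~\ref{thm:bounds}.
\end{remark}

\section{Appendix}\label{sec:appendix}

Two proofs were postponed in Section~\ref{sec:Gabor}. The first is a nonstationary phase argument.

\begin{proof}[Proof of Lemma~\ref{lem:steep}]
Cover $\C^d\setminus Z$ by countably many open balls $B$ such that $\overline B\cap Z=\emptyset$ and some component $v_j$ of $v$ has no zeros on $\overline B$. For large $n$ we can write $E_n=e^{\psi_n}$ on $B$, with $\psi_n$ holomorphic. Then $\nabla\psi_n/\lambda_n\to v$ locally uniformly on $B$, together with all derivatives.

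Proof of (a): The function $\sigma(E_n)^k=e^{k(\psi_n-\overline{\psi_n})}$ satisfies $\partial_j\sigma(E_n)^k=k(\partial_j\psi_n)\sigma(E_n)^k$, where $\partial_j=\partial/\partial\zeta_j$. For $\varphi\in C_c^\infty(B)$, integration by parts gives
\[
\int\sigma(E_n)^k\varphi\dm=-\frac1k\int\sigma(E_n)^k\,\partial_j\Bigl(\frac{\varphi}{\partial_j\psi_n}\Bigr)\dm=O(\lambda_n^{-1}).
\]
As $B$ varies, these $\varphi$ span a dense subspace of $L^1(\C^d,m)$. Since $|\sigma(E_n)|=1$, the claim follows.

Proof of (b): Fix $\zeta_0\in B$. Then $(\psi_n-\psi_n(\zeta_0))/\lambda_n$ converges to a holomorphic function $\psi$ with $\nabla\psi=v$. Along a subsequence, $\re\psi_n(\zeta_0)/\lambda_n$ tends to some $s\in[-\infty,\infty]$. Thus $\lambda_n^{-1}\log|E_n|\to s+\re\psi$ on $B$. The real gradient of $\re\psi$ has no zeros, so $s+\re\psi$ vanishes at most on a null set. At all other points of $B$, $|E_n|$ tends to $0$ or to $\infty$. A diagonal argument over the balls finishes the proof.
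\end{proof}

The second proof uses Runge's theorem: if $E\subset\C$ is compact and $\C\setminus E$ is connected, then every function holomorphic near $E$ is a uniform limit on $E$ of polynomials.

\begin{proof}[Proof of Lemma~\ref{lem:pattern}]
Choose $L$ with $\mu(\{|z_1|\geq L\})<\eta/2$, and let $D:=\{t\in\C:|t|<L\}$. Fix an odd integer $M>k_0$ and put $\omega=e^{2\pi i/M}$. No power of $\omega$ equals $-1$, so for $j\geq3$ we can define the step function
\[
S_j(t):=\frac{1}{1+\omega^{\lfloor j\re t\rfloor}},\qquad t\in\C.
\]
It satisfies
\[
|S_j|=|S_j-1|\geq\tfrac12,\qquad\sigma(S_j)^k=\omega^{-k\lfloor j\re t\rfloor}.
\]
For $1\leq k\leq k_0$, the last function has period $M/j$ in $\re t$ and mean zero. Hence it tends to $0$ weakly in $L^2(D)$ as $j\to\infty$.

The set $E_j:=\{t\in\overline D:\dist(j\re t,\Z)\geq1/j\}$ is the intersection of $\overline D$ with finitely many disjoint closed vertical strips. Its complement is connected, $S_j$ is locally constant near it, and the area of $D\setminus E_j$ tends to $0$. By Runge's theorem there are polynomials $f_j$ with $|f_j-S_j|<1/j$ on $E_j$.

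We have $||f_j|-|f_j-1||\leq2/j$ on $E_j$, and $||f_j|-|f_j-1||\leq1$ everywhere. So $f=f_j(z_1)$ satisfies \eqref{eq:pattern1} for large $j$. Moreover, $\sigma(f_j)^k-\sigma(S_j)^k\to0$ in $L^2(D)$, so that
\begin{equation}\label{eq:weak}
\sigma(f_j)^k\longrightarrow0\quad\text{weakly in }L^2(D),\qquad1\leq k\leq k_0.
\end{equation}

To prove \eqref{eq:pattern2}, note that
\[
\sigma(W_wf)(\zeta)=\sigma(f_j)(w_1+\zeta_1)\,e^{-2i\im(\zeta\cdot\bar w)}.
\]
Let $\varphi$ be a test function from the definition of $[\,\cdot\,]$, and fix $\zeta'=(\zeta_2,\dots,\zeta_d)$. Up to a unimodular factor, the corresponding integral over $\zeta_1$ equals $\int_D\sigma(f_j)^k\chi\dm$, where
\[
\chi(t):=\one_{[0,1]^2}(t-w_1)\,\varphi(t-w_1,\zeta')\,e^{-2ik\im(t\overline{w_1})}.
\]
This function vanishes on $D$ unless $|w_1|\leq L+2$. By the Arzel\`a--Ascoli theorem, the functions $\chi$ therefore form a relatively compact subset of $L^2(D)$ as $w$, $\varphi$ and $\zeta'$ vary. By \eqref{eq:weak}, the integrals tend to $0$ uniformly in these parameters. Integrating over $\zeta'$ gives \eqref{eq:pattern2} for large $j$.
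\end{proof}

\end{document}
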